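\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,graphicx}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\xx{\mathbf x}
\def\yy{\mathbf y}
\def\la{\mathtt a}
\def\lb{\mathtt b}
\def\eps{\varepsilon}
\def\colour{\mathrm{colour}}

\begin{document}

\title{On balanced sequences: a short way to their critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dolce, Dvo\v{r}\'akov\'a and Pelantov\'a showed how to compute the critical
exponent and the asymptotic critical exponent of a balanced sequence whose
underlying Sturmian sequence has a quadratic slope. We give a short
arithmetic proof of their result. For an arbitrary slope, we express both
exponents through three best approximations of zero. For a quadratic slope,
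multiplication by a unit makes the formula finite. The values $7/6$ and $8/7$
conjectured by Rampersad, Shallit and Vandomme for their sequences over $9$
and $10$ letters can then be checked by hand.
\end{abstract}

\section{Introduction}

Call a sequence balanced if, for each letter and each $n$, the number of
times the letter appears in a factor of length $n$ is confined to two
consecutive values. The aperiodic binary examples are the Sturmian sequences.
By a theorem of Hubert~\cite{Hu}, the recurrent aperiodic examples are
exactly the Sturmian sequences coloured by two constant gap sequences.

Rampersad, Shallit and Vandomme~\cite{RSV} defined balanced sequences $\xx_d$
over $d$ letters and conjectured that, for $5\le d\le10$, their critical
exponent is $\frac{d-2}{d-3}$. Baranwal and Shallit~\cite{Ba,BS} settled the
cases $d\le8$. The main result of Dolce, Dvo\v{r}\'akov\'a and
Pelantov\'a~\cite{DDP} is an algorithm for the critical exponent and the
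asymptotic critical exponent of any colouring with a quadratic slope. An
implementation of it settled $d=9$ and $d=10$.

The proof in~\cite{DDP} reduces the problem to bispecial factors. It then
relies on the well distributed occurrences property, on the description of
Sturmian bispecial factors and their return words, and on the slopes of
derived sequences. The bispecial factors are sorted into classes by the
residues of convergents, and a system of congruences and inequalities is
solved for each class. The later papers~\cite{DOP,DOPS,DP} build on the same
apparatus.

Here we prove the result in full (Theorem~\ref{thm:main}) without any of
these steps. The idea is to fix the displacement between two occurrences and
ask for the longest factor that can be repeated with it. The answer is a sum
of two return times of a rotation, less $2$, and the factor itself never has
to be identified. We use only the coding of Sturmian sequences by rotations,
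Kronecker's density theorem and the solvability of Pell's equation. In
Section~\ref{sec:minimal} we carry out the whole computation for both $\xx_9$
and $\xx_{10}$.

Several ingredients have precedents. Peltom\"aki~\cite{Pe} used rotations to
study powers in uncoloured Sturmian sequences. Lemma~\ref{lem:gap} is a form
of the link between the three distance and three gap theorems, see
Slater~\cite{Sl}. Viewing occurrences as a cut-and-project set, and rescaling
such a set by a unit, is familiar from quasicrystals, see~\cite{GMP}. Best
approximations are used in~\cite{DP} for colourings of the Fibonacci sequence
with two equal periods. From~\cite{DDP} we keep three ideas: the divisibility
condition on the numbers of letters between two occurrences, the separate
treatment of short factors, and the observation that the exponents of long
repetitions eventually stay below their upper limit. No statement
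of~\cite{DDP} is used in our proofs.

\section{Preliminaries}

We write $\N=\{0,1,2,\dots\}$, and $\{t\}$ is the fractional part of $t$. A
\emph{repetition} of a word $w$ in a sequence $\vv=v_0v_1v_2\cdots$ is a pair
of positions $i<j$ at which $w$ occurs. Its \emph{period} is $j-i$ and its
\emph{exponent} is $1+|w|/(j-i)$. The factor $v_i\cdots v_{j+|w|-1}$ is then
a power of $v_i\cdots v_{j-1}$ with this exponent, and all powers of exponent
at least $1$ arise in this way. The \emph{critical exponent} $E(\vv)$ is the
supremum of the exponents of all repetitions. The \emph{asymptotic critical
exponent} $E^*(\vv)$ is their upper limit as the period tends to infinity.

Let $\uu$ be a Sturmian sequence over $\{\la,\lb\}$. Let $\alpha$ and
$\beta=1-\alpha$ be the frequencies of $\la$ and $\lb$. The irrational number
$\theta=\alpha/\beta$ is the \emph{slope} of $\uu$. We recall the standard
description of $\uu$ by a rotation~\cite[Chapter~2]{Lo}. There are points
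$t_i=\{t_0+i\alpha\}$ such that
$$
u_i=\lb,\ \ t_{i+1}=t_i+\alpha\ \ \text{if } t_i\in[0,\beta);\qquad
u_i=\la,\ \ t_{i+1}=t_i-\beta\ \ \text{if } t_i\in[\beta,1).
$$
The points $\{-j\alpha\}$, $0\le j\le n$, cut $[0,1)$ into $n+1$ half-open
intervals $I_u$, one for each factor $u$ of length $n$, and $u$ occurs at $i$
if and only if $t_i\in I_u$. The length of $I_u$ is denoted $|I_u|$. (Some
Sturmian sequences need all intervals closed on the right instead. This
changes nothing below.)

In a \emph{constant gap sequence}, the positions of each letter form one
residue class, whose modulus is the \emph{gap} of that letter. We fix two
such sequences $\yy$ and $\yy'$ over disjoint finite alphabets. Their periods
$P$ and $P'$ are the least common multiples of their gaps. From now on
$\vv=\colour(\uu,\yy,\yy')$ is obtained by writing $\yy$ in place of the
successive $\la$'s of $\uu$, and $\yy'$ in place of the successive $\lb$'s.

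Kronecker's theorem will be used in this form: if $A,B>0$ and $A/B$ is
irrational, then $\N A-\N B$ is dense in $\mathbb R$.

\section{Repetitions in balanced sequences}

Consider the groups
$$
M=\Z\alpha+\Z\beta=\Z\alpha+\Z
\qquad\text{and}\qquad
\Lambda=\Z P'\alpha+\Z P\beta .
$$
The \emph{time} of $z=\ell\alpha-k\beta=(k+\ell)\alpha-k\in M$ is
$T(z)=k+\ell$. Elements of equal time differ by an integer. A \emph{first}
element of a subset of $M$ is one with the least positive time.

The \emph{displacement} of a repetition $i<j$ is
$t_j-t_i=\ell\alpha-k\beta$, where $k$ and $\ell$ count the $\la$'s and the
$\lb$'s in $u_i\cdots u_{j-1}$. Its time is the period $j-i$.

A \emph{colouring} of a factor $u$ of $\uu$ is a word $w$ obtained by
replacing the $\la$'s of $u$ by consecutive letters of $\yy$ and the $\lb$'s
by consecutive letters of $\yy'$, starting anywhere in $\yy$ and $\yy'$.
Every factor of $\vv$ has this form. Let $g$ (resp., $g'$) be the least
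common multiple of the gaps of the letters of $\yy$ (resp., $\yy'$) present
in $w$, or $1$ if there are none. We put
$$
\Lambda_w=\Z g'\alpha+\Z g\beta\ \supseteq\ \Lambda .
$$

\begin{proposition}\label{pro:rep}
Let $w$ be a colouring of a factor $u$ of $\uu$, and let $z\in M$ with
$T(z)>0$. Then $w$ has a repetition in $\vv$ with displacement $z$ if and
only if $z\in\Lambda_w$ and $|z|<|I_u|$.
\end{proposition}

\begin{proof}
Write $z_i=t_i-t_0=\ell_i\alpha-k_i\beta$. This is the only $e\in M$ with
$T(e)=i$ and $t_0+e\in[0,1)$. Suppose that $w$ is coloured from position $k$
of $\yy$ and position $\ell$ of $\yy'$, and put $c=\ell\alpha-k\beta$. By the
constant gap property, $w$ occurs at $i$ if and only if $t_i\in I_u$,
$k_i\equiv k \pmod g$ and $\ell_i\equiv\ell\pmod{g'}$. So $i\mapsto z_i$ maps
the occurrences of $w$ onto
$$
Z=\{e\in c+\Lambda_w:\ T(e)\ge0,\ t_0+e\in I_u\}.
$$
A difference of two elements of $Z$ satisfies both conditions. Conversely, if
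$z$ satisfies them, then $I_u\cap(I_u-z)$ has positive length. Kronecker's
theorem gives $e\in c+\N g'\alpha-\N g\beta$ with $t_0+e$ in this interval.
Then $e$ and $e+z$ lie in $Z$. \qed
\end{proof}

In particular, every colouring $w$ is a factor of $\vv$. The least period
$R(w)$ of a repetition of $w$, that is, the length of its shortest return
word, is the time of a first element of $\Lambda_w\cap(-|I_u|,|I_u|)$.

We call $w$ \emph{short} if $\Lambda_w\ne\Lambda$. As $|t_{i+n}-t_i|<1$, a
factor of length $n$ has more than $n\alpha-1$ letters from $\yy$ and more
than $n\beta-1$ letters from $\yy'$. For $n\ge\max\{P/\alpha,P'/\beta\}$ it
therefore contains every letter and is not short. So the short factors form a
finite list, and we put
$$
S=\max\{|w|/R(w):\ w\text{ is short}\}\qquad(S=0\text{ if the list is empty}).
$$

\section{Critical exponent and its relation to best approximations}

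\begin{definition}\label{def:first}
For $0<\eps<1$, let $r_\eps$, $s_\eps$ and $x_\eps$ be first elements of
$$
M\cap[0,\eps],\qquad M\cap[-\eps,0]\qquad\text{and}\qquad
\Lambda\cap[-\eps,\eps],
$$
respectively. We put
$$
L(\eps)=T(r_\eps)+T(s_\eps)-2
\qquad\text{and}\qquad
F(\eps)=L(\eps)/T(x_\eps).
$$
\end{definition}

These elements exist by Kronecker's theorem. Their times are non-increasing
functions of $\eps$, and they tend to infinity as $\eps\to0$.

\begin{lemma}\label{lem:gap}
The sequence $\uu$ has a factor $u$ of length $n$ with $|I_u|>\eps$ if and
only if $n\le L(\eps)$.
\end{lemma}

\begin{proof}
The times $T(r_\eps)$ and $T(s_\eps)$ are the least $m\ge1$ with
$\{m\alpha\}\le\eps$ and with $\{-m\alpha\}\le\eps$, respectively. The
interval starting at $\{-i\alpha\}$ is longer than $\eps$ if and only if
$\{(i-j)\alpha\}>\eps$ for all $j\ne i$ in $\{0,\dots,n\}$. This says that
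$i<T(r_\eps)$ and $n-i<T(s_\eps)$. Such an $i\in\{0,\dots,n\}$ exists exactly
when $n\le L(\eps)$. \qed
\end{proof}

\begin{theorem}\label{thm:formula}
For every irrational slope,
$$
E(\vv)=1+\max\Bigl\{S,\ \sup_{0<\eps<1}F(\eps)\Bigr\}
\qquad\text{and}\qquad
E^*(\vv)=1+\limsup_{\eps\to0}F(\eps).
$$
\end{theorem}

\begin{proof}
Given $\eps$, Lemma~\ref{lem:gap} provides a factor $u$ of length $L(\eps)$
with $|I_u|>\eps\ge|x_\eps|$. By Proposition~\ref{pro:rep}, any colouring of
$u$ has a repetition with displacement $x_\eps$. Its exponent is $1+F(\eps)$,
and its period tends to infinity as $\eps\to0$. Since also $E(\vv)\ge1+S$,
both lower bounds follow.

Now take any repetition of a factor $w$, with displacement $z$. If $w$ is
short, the exponent is at most $1+S$. Otherwise put $\eps=|z|$.
Proposition~\ref{pro:rep} and Lemma~\ref{lem:gap} give $z\in\Lambda$ and
$|w|\le L(\eps)$. Hence $T(z)\ge T(x_\eps)$ and the exponent is at most
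$1+F(\eps)$. This proves the first formula.

Finally, fix $\eta\in(0,1)$. Among the repetitions with $w$ short or
$|z|\ge\eta$ the length $|w|$ is bounded, so their exponents tend to $1$ as
the period grows. Thus $E^*(\vv)\le1+\sup_{\eps<\eta}F(\eps)$, and we let
$\eta\to0$. \qed
\end{proof}

Note that $F$, and hence $E^*(\vv)$, involves $\yy$ and $\yy'$ only through
$P$ and $P'$. This fact was first observed in~\cite{DDP}.

\section{Computation of both exponents for a quadratic slope}

Let $\theta$, and hence $\alpha$, be quadratic. We write $\bar z$ for the
conjugate of $z$ in the field $\Q(\alpha)=\Q(\sqrt D)$, where $D\in\N$. After
multiplying $D$ by a square to clear denominators, we may assume that
$\sqrt D\,M\subseteq M$ and $\sqrt D\,\Lambda\subseteq\Lambda$. Pell's
equation $X^2-DY^2=1$ has a solution in positive integers. Put
$\lambda=X-Y\sqrt D$. Both $\lambda$ and $\bar\lambda$ map $M$ and $\Lambda$
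into themselves, so
$$
0<\lambda<1,\qquad \lambda\bar\lambda=1,\qquad
\lambda M=M,\qquad \lambda\Lambda=\Lambda .
$$
Let $\Delta=\alpha-\bar\alpha$ and $\eps_0=\frac12\min\{1,|\Delta|\}$. For
$z\in M$ we have $z-\bar z=T(z)\Delta$, that is,
\begin{equation}\label{eq:time}
T(z)=T^*(z)+z/\Delta,\qquad\text{where } T^*(z)=-\bar z/\Delta .
\end{equation}

\begin{lemma}\label{lem:scale}
For $0<\eps<\eps_0$, the function
$$
G(\eps)=\frac{T^*(r_\eps)+T^*(s_\eps)}{T^*(x_\eps)}
=\frac{\bar r_\eps+\bar s_\eps}{\bar x_\eps}
$$
is positive and satisfies $G(\lambda\eps)=G(\eps)$.
\end{lemma}

\begin{proof}
Let $z\ne z'$ lie in $M\cap(-\eps_0,\eps_0)$. Then $|T(z)-T(z')|\ge1$,
because $z-z'$ is not an integer, whereas $|z-z'|/|\Delta|<1$.
By~\eqref{eq:time}, $T$ and $T^*$ order this set in the same way, and both
vanish at $0$. So $r_\eps$, $s_\eps$ and $x_\eps$ are the elements with the
least positive $T^*$ in the three sets of Definition~\ref{def:first}.
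Multiplication by $\lambda$ maps the sets for $\eps$ onto those for
$\lambda\eps$, and it divides $T^*$ by $\lambda$. It therefore maps
$r_\eps,s_\eps,x_\eps$ to $r_{\lambda\eps},s_{\lambda\eps},x_{\lambda\eps}$.
\qed
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\vv=\colour(\uu,\yy,\yy')$, where $\uu$ has a quadratic slope $\theta$.
Then $E(\vv)$ and $E^*(\vv)$ lie in $\Q(\theta)$ and can be computed exactly
from $\theta$, $\yy$ and $\yy'$. Namely, with
$$
\gamma=\max_{\lambda\eps_0\le\eps<\eps_0}G(\eps)
\qquad\text{and}\qquad
\delta=\min\Bigl\{\eps_0,\ \frac{2|\Delta|}{1+\gamma}\Bigr\},
$$
we have
$$
E^*(\vv)=1+\gamma
\qquad\text{and}\qquad
E(\vv)=1+\max\Bigl\{S,\ \gamma,\ \max_{\delta\le\eps<1}F(\eps)\Bigr\}.
$$
\end{theorem}

\begin{proof}
The set $M\cap(-1,1)$ has two elements of each time $1,2,3,\dots$ Given
$\eta\in(0,1)$, list them until $r_\eta$, $s_\eta$ and $x_\eta$ have
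appeared. This finite list determines $r_\eps$, $s_\eps$ and $x_\eps$ for all
$\eps\ge\eta$. So the maxima of $G$ and $F$ in the statement are taken over
finitely many computable values. The same search finds $R(w)$ for each short
$w$, and hence $S$. All operations and comparisons take place in
$\Q(\theta)$.

By Lemma~\ref{lem:scale}, we have $G\le\gamma$ on $(0,\eps_0)$, with equality
for arbitrarily small $\eps$. Let $\eps<\delta$. By~\eqref{eq:time},
$$
L(\eps)-G(\eps)\,T(x_\eps)=\frac{r_\eps+s_\eps-G(\eps)\,x_\eps}{\Delta}-2 .
$$
As $r_\eps$ and $s_\eps$ have opposite signs, the fraction has absolute value
at most $(1+\gamma)\eps/|\Delta|\le2$. Therefore
$$
G(\eps)-\frac4{T(x_\eps)}\le F(\eps)\le G(\eps).
$$
It follows that $\limsup_{\eps\to0}F(\eps)=\sup_{\eps<\delta}F(\eps)=\gamma$,
and Theorem~\ref{thm:formula} gives both formul\ae. \qed
\end{proof}

In practice, Euclid's algorithm finds the first elements much faster than the
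search in this proof.

\begin{lemma}\label{lem:euclid}
Let $\Gamma=\Z r+\Z s$, where $(r,s)$ is $(\alpha,-\beta)$ or
$(P'\alpha,-P\beta)$. Let $J\subseteq(s,r)$ be an interval of positive length
containing $0$. Repeatedly replace the member of the pair with larger
absolute value by the sum $r+s$. Then the earliest sum lying in $J$ is the
first element of $\Gamma\cap J$.
\end{lemma}

\begin{proof}
The pair remains a basis of $\Gamma$ with positive times and $s<0<r$. Until a
sum falls in $J$, we also keep $J\subseteq(s,r)$. An element $ir+js\in(s,r)$
of positive time has $i,j\ge1$: one coefficient is positive, and if the other
were not, the element would lie outside $(s,r)$. So no element of
$\Gamma\cap J$ has a positive time below $T(r+s)$. As $T(r+s)$ grows at each
step, the claim follows. \qed
\end{proof}

\section{The extremal sequences over nine and ten letters}
\label{sec:minimal}

Both $\xx_9$ and $\xx_{10}$ are colourings with $\yy=(\mathtt{01})^\omega$,
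so $P=2$. The sequence $\yy'$ has $(\mathtt{246})^\omega$ in its even
positions. In its odd positions it has $(\mathtt{3578})^\omega$ for $d=9$ and
$(\mathtt{35789})^\omega$ for $d=10$. Letters of gap $6$ thus alternate with
letters of gap $8$ (resp., $10$). The other parameters are as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & d=9 & d=10\\ \hline
P' & 24 & 30\\
\theta & [0,2,3,\overline2] & [0,4,2,\overline3]\\
\alpha & (8+\sqrt2)/31 & (29-\sqrt{13})/138\\
\ P'\theta/P\ & \ [5,\overline{4,3,1,1}]\ &
 \ [3,2,\overline{1,1,1,1,2,1,1,3,1,1,2,1}]\\
\lambda & 17-12\sqrt2 & 649-180\sqrt{13}\\
\eps_0 & \ \sqrt2/31\doteq0.0456\ & \sqrt{13}/138\doteq0.0261\\
\lambda\eps_0 & \doteq0.001343 & \doteq0.000020
\end{array}
$$
Let us justify the choice of $\lambda$. For $d=9$ we have
$\sqrt2=31\alpha-8$ and $\sqrt2\,\alpha=8\alpha-2$. For $d=10$ we have
$\sqrt{13}=29-138\alpha$ and $\sqrt{13}\,\alpha=6-29\alpha$. So these roots
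map $M$ into itself. Since $P'M\subseteq\Lambda\subseteq2M$, we may take
$\sqrt D=12\sqrt2$ (resp., $15\sqrt{13}$).

\begin{theorem}\label{thm:values}
We have
$$
E(\xx_9)=\tfrac76,\quad E^*(\xx_9)=1+\tfrac{2\sqrt2-1}{14},\qquad
E(\xx_{10})=\tfrac87,\quad E^*(\xx_{10})=1+\tfrac{\sqrt{13}}{26}.
$$
\end{theorem}

\begin{proof}
First we show that $S=\frac1{d-3}$. If $k$ consecutive runs of $\lb$'s,
enclosed by two $\la$'s, have total length $\ell$, then
$|\ell\alpha-k\beta|<|I_\la|=\alpha$, that is, $|\ell-k/\theta|<1$. Here
$1/\theta\doteq2.29$ (resp., $4.43$). So one run has length $2$ or $3$
(resp., $4$ or $5$), and two consecutive runs have total length $4$ or $5$
(resp., $8$ or $9$).

A colouring of a word containing an $\la$ and two $\lb$'s is not short. This
leaves four kinds of non-empty words $u$ with a short colouring $w$. Let
$\ell\alpha-k\beta\in\Lambda_w$ be the displacement of a repetition of $w$.
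\begin{itemize}
\item $u=\la$. Then $k\ge2$, so the period is at least $6$ (resp., $10$).
\item $u=\lb$. Then $\ell\ge6$, hence $k\ge1$, and the period is at least
$7$.
\item $u=\la\lb$ or $\lb\la$. Then $k$ is even and positive. The number
$\ell$ is the total length of $k$ consecutive runs and is divisible by $6$ or
$8$ (resp., $6$ or $10$). This excludes $k=2$, so the period is at least $12$
(resp., $20$).
\item $u=\lb^n$ with $n\ge2$. For $d=9$ we have $n\le3$ and $\ell\ge24$. For
$d=10$ we have $n\le5$ and $\ell\ge30$, hence $k\ge5$ and the period is at
least $35$.
\end{itemize}
The period is always at least $(d-3)|w|$. By Proposition~\ref{pro:rep},
equality is attained for $d=9$ by $w=\mathtt0$ and
$z=4\alpha-2\beta\doteq-0.18$, and for $d=10$ by $w=\mathtt2$ and
$z=6\alpha-\beta\doteq0.29$.

Second, we evaluate $F$ and $G$. Write $P'\theta/P=[c_0,c_1,\dots]$ and put
$$
\xi_{-2}=P'\alpha,\qquad \xi_{-1}=-P\beta,\qquad
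\xi_N=c_N\xi_{N-1}+\xi_{N-2}.
$$
Note that $\xi_{-2}>1$ and $\xi_{-1}<-1$. For $\Gamma=\Lambda$, the sums in
Lemma~\ref{lem:euclid} are $j\xi_{N-1}+\xi_{N-2}$ with $1\le j\le c_N$, and
those with $j<c_N$ exceed $\xi_{N-1}$ in absolute value. Thus $x_\eps=\xi_N$
for $|\xi_N|\le\eps<|\xi_{N-1}|$. On this range the numerators of $F$ and
$G$, where defined, are largest at $\eps=|\xi_N|$. Table~\ref{tab} lists
these points until they drop below $\lambda\eps_0$. Its columns $T(r_\eps)$
and $T(s_\eps)$ are read off from the Appendix.

\begin{table}[ht]
\centering
\setlength{\tabcolsep}{4pt}
\resizebox{\textwidth}{!}{
\begin{tabular}{|rrrr||rrrr|rrrr|}
\hline
\multicolumn{4}{|c||}{$d=9$, \ $0\le N\le7$} &
\multicolumn{4}{c|}{$d=10$, \ $0\le N\le9$} &
\multicolumn{4}{c|}{$d=10$, \ $10\le N\le18$}\\
$T(x_\eps)$&$10^6\eps$&$T(r_\eps)$&$T(s_\eps)$&
$T(x_\eps)$&$10^6\eps$&$T(r_\eps)$&$T(s_\eps)$&
$T(x_\eps)$&$10^6\eps$&$T(r_\eps)$&$T(s_\eps)$\\ \hline
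34&325266&1&3 & 36&624639&1&3 & 13640&2033&538&413\\
138&91565&10&3 & 74&382687&1&4 & 24302&776&1364&413\\
448&50570&10&23 & 110&241952&1&5 & 62244&481&1364&1777\\
586&40995&10&23 & 184&140735&6&5 & 86546&295&1364&3141\\
\textbf{1034}&\textbf{9575}&\textbf{56}&\textbf{79} &
 294&101217&11&5 & 148790&186&5869&4505\\
4722&2695&326&135 & 478&39518&11&27 & 235336&108&10374&4505\\
15200&1489&326&787 & 1250&22180&49&38 & 384126&78&14879&4505\\
19922&1207&326&787 & 1728&17338&49&38 & 619462&30&14879&34263\\
&&& & \textbf{2978}&\textbf{4843}&\textbf{125}&\textbf{288} &
 1623050&17&64021&49142\\
&&& & 10662&2809&125&413 & &&&\\ \hline
\end{tabular}}
\medskip
\caption{The three times at $\eps=|\xi_N|$. The values $10^6\eps$ are
rounded.}
\label{tab}
\end{table}

Every entry not in bold has $T(r_\eps)+T(s_\eps)<T(x_\eps)/8$, and so
$F(\eps)<1/8$. If such an entry has $\eps<\eps_0$, then $T(x_\eps)>500$, and
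by~\eqref{eq:time} $T^*$ differs from $T$ by less than $1/2$ at
$r_\eps+s_\eps$ and at $x_\eps$. Hence $G(\eps)<0.13$.

In the bold entries, the pair $(r_\eps+s_\eps,\,x_\eps)$ equals
$(135\alpha-41,\,1034\alpha-314)$ for $d=9$ and
$(413\alpha-76,\,2978\alpha-548)$ for $d=10$. Conjugation gives the
respective values of $G$:
$$
\frac{191+135\sqrt2}{1462+1034\sqrt2}=\frac{2\sqrt2-1}{14}\doteq0.1306,
\qquad
\frac{1489+413\sqrt{13}}{10738+2978\sqrt{13}}=\frac{\sqrt{13}}{26}
\doteq0.1387 .
$$
These are therefore the values of $\gamma$. In both cases $\delta=\eps_0$,
and $F<1/8<\gamma<S$ on $[\delta,1)$. Theorem~\ref{thm:main} completes the
proof. \qed
\end{proof}

The minimality of these exponents rests on a separate result: every balanced
sequence over $d$ letters, $5\le d\le10$, has critical exponent at least
$\frac{d-2}{d-3}$. It is due to Rampersad, Shallit and Vandomme~\cite{RSV}
and comes from a computer search.\footnote{The arXiv version of~\cite{RSV}
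reports the search for $d\le9$. For $d=10$ we take the bound as it is quoted
in~\cite{DDP,DOPS}. None of our theorems depends on it.} As in~\cite{DDP}, it
is quoted here and not reproved. Together with Theorem~\ref{thm:values}, it
shows that no balanced sequence over $9$ (resp., $10$) letters has a smaller
critical exponent than $\xx_9$ (resp., $\xx_{10}$).

\section{Appendix}

We list $\alpha$, $-\beta$ and the sums of Lemma~\ref{lem:euclid} for
$\Gamma=M$. An element $z$ is shown as $T(z)$, followed in parentheses by
$10^6|z|$ rounded to the nearest integer. Then $r_\eps$ (resp., $s_\eps$) is
the earliest positive (resp., negative) element with $|z|\le\eps$. For each
$d$, no rounded value below equals one in Table~\ref{tab}, so rounding
affects no comparison.

\begin{description}
\item[$d=9$, positive:]
1~(303684), 4~(214737), 7~(125790), 10~(36843), 33~(21582), 56~(6321),
191~(3703), 326~(1085).
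\item[$d=9$, negative:]
1~(696316), 2~(392631), 3~(88947), 13~(52104), 23~(15261), 79~(8940),
135~(2618), 461~(1534), 787~(449).
\item[$d=10$, positive:]
1~(184018), 6~(104106), 11~(24195), 49~(16869), 87~(9544), 125~(2218),
538~(1546), 951~(875), 1364~(203), 5869~(142), 10374~(80), 14879~(19),
64021~(13).
\item[$d=10$, negative:]
1~(815982), 2~(631965), 3~(447947), 4~(263929), 5~(79911), 16~(55716),
27~(31521), 38~(7326), 163~(5108), 288~(2890), 413~(672), 1777~(468),
3141~(265), 4505~(62), 19384~(43), 34263~(24), 49142~(6).
\end{description}

\end{document}
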